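\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{aprop}[thm]{Proposition}
\newtheorem{arem}[thm]{Remark}
\newenvironment{adem}[1][]{\par\noindent{\bf Proof #1: }}{\hfill\rule{2mm}{3mm}\par\medskip}
\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\V}{{\mathcal V}}

\title{American Put prices do not determine the local volatility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We derive the exact forward equation for American Put prices in a local
volatility model. It is Dupire's PDE with a source term carried by the exercise
boundary. We use it to construct models with prescribed American prices. For
short maturities, any surface with a smooth Dupire volatility is matched exactly
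by out-of-the-money American Puts. On the other hand, when the interest rate is
positive, no smooth local volatility on a finite horizon, not even a constant
one, is determined by the American Put prices of all strikes and maturities: an
infinite-dimensional family of H\"older continuous, uniformly elliptic
volatilities gives the same prices.
\end{abstract}

\section*{Introduction}
Dupire's PDE \cite{dup} shows that a regular surface of European Put prices is
produced by one local volatility function, and by only one. Jourdain \cite{jou}
obtained this PDE and several extensions from stochastic flows. He left American
options aside, since his argument did not appear to accommodate stopping times.
Listed options on single stocks are mostly American, so one would like to know
what remains for them of the equation, of the existence of a calibrated model,
and of its uniqueness.

For perpetual options and time-independent volatilities, these questions are
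answered by Alfonsi and Jourdain \cite{aj} and by Ekstr\"om and Hobson
\cite{eh}. Perpetual Puts determine the volatility below the spot, and depend on
its values above the spot through a single number. For finite maturities, Carr
and Hirsa \cite{ch} give forward equations when log-returns are stationary and
independent. Local volatilities are fitted to American Puts by least squares
\cite{aip}, by short-time expansions \cite{dmhl}, or after a heuristic conversion
of the quotes into European ones \cite{bur}. To our knowledge, it was not known
whether a whole surface can be fitted exactly, nor whether the Puts identify the
model.

The first section describes the exercise boundary when the volatility is only
H\"older continuous. The proof, given in the appendix, starts from a stochastic
flow argument. In the second section we derive the forward equation, and show
that its source term is as regular as the volatility. Thus no derivative is lost
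between European and American prices, and fixed point arguments become
available. The third section uses one to calibrate exactly all out-of-the-money
Puts of short maturity.

The fourth section contains the main result, Theorem \ref{main}: uniqueness
fails at every smooth model. Puts with a large strike are exercised at once and
carry no information. This does not settle the matter, because raising the
volatility at high stock levels raises the price of every other Put still alive.
We show that suitable changes at high levels can be compensated exactly, for all
strikes and maturities together, by a change at lower levels. The volatilities we
construct are H\"older continuous and differ from the given one on a last time
interval before the horizon. We do not know whether they can be taken smooth, or
continued to an infinite horizon.

\medskip\noindent{\bf Notations:} The interest rate is $r>0$ and the dividend rate
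is $\delta\geq0$. By scaling, the spot price and the time horizon are equal to
$1$. For a local volatility $\sigma$ we set $a(t,z)=\frac12\sigma^2(t,e^z)$, so
that the log-price solves
$$d\xi_t=\sqrt{2a(t,\xi_t)}\,dB_t+(r-\delta-a(t,\xi_t))dt.$$
We call $a$ the model. It is \emph{smooth} if it is bounded away from zero and is
bounded together with all its derivatives. The spaces $C^\alpha$, $C^{2+\alpha}$
and the seminorm $[\cdot]_\alpha$ refer to the parabolic distance
$|t-t'|^{1/2}+|z-z'|$. For $M>1$, let
\begin{multline*}
\V=\{a:[0,1]\times\R\to[1/M,M]:\ [a]_\alpha\leq M\\
\mbox{and }\sup|a-\tilde a|\leq\mu\mbox{ for some $M$-Lipschitz function }\tilde a\}.
\end{multline*}
Here $\alpha\in(0,1/4)$ is an absolute constant, fixed in the proof of
Proposition \ref{hold}, and $\mu=\mu(M,r,\delta)>0$ is fixed in Proposition
\ref{bdry}. Every bounded Lipschitz model which is bounded away from zero belongs
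to $\V$ for large $M$. Positive constants $c,C$ may change from line to line and
are uniform over $a\in\V$. Variables used as subscripts of functions denote
derivatives.

For a maturity $T\leq1$ and a strike $e^k$, the American and European pricing
functions are
$$V(t,z;T,k)=\sup_{t\leq\tau\leq T}\E_{t,z}\big(e^{-r(\tau-t)}(e^k-e^{\xi_\tau})^+\big),\qquad
U(t,z;T,k)=\E_{t,z}\big(e^{-r(T-t)}(e^k-e^{\xi_T})^+\big).$$
Their values at $(t,z)=(0,0)$ are the quoted prices $A_a(T,k)$ and $E_a(T,k)$. We
always write $s=T-t$, and we set
\begin{gather*}
W=V-(e^k-e^z),\qquad f=re^k-\delta e^z,\qquad k_*=k+\log\min(1,r/\delta),\\
L=\partial_t+a(t,z)(\partial_z^2-\partial_z)+(r-\delta)\partial_z-r,\\
\D=\partial_T-a(T,k)(\partial_k^2-\partial_k)+(r-\delta)\partial_k+\delta .
\end{gather*}
We use the following classical facts. The process $\xi$ is unique in law and has
a continuous transition density $p(t,z;T,k)$ lying between two Gaussian kernels
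\cite{iko}. One has $U_{kk}-U_k=e^{k-rs}p$ and Dupire's PDE $\D U=0$. The function
$V$ is continuous, convex in $e^z$ and in $e^k$, non-decreasing in $a$, and
continuous for the uniform convergence of $a$. For $t<T$, $W$ is locally in all
the parabolic Sobolev spaces of order two and finite exponent, and
$$LW=f1_{\{W>0\}},\qquad\{W>0\}=\{z>b(t)\},$$
where the exercise boundary $b(t)=b(t;T,k)$ is non-decreasing in $k$. The first
time $\tau$ at which $\xi\leq b$, with $\tau=T$ if there is none, is optimal. See
\cite{jll,ejs} for regular coefficients. The H\"older case follows by
approximation, with the interior Sobolev estimates and the It\^o-Krylov formula.

\section{The exercise boundary}
In the Black-Scholes model, $k_*-b$ is of order $\sqrt{s\log(2/s)}$ if
$\delta\leq r$ and of order $\sqrt s$ if $\delta>r$ (see \cite{lv}). By
monotonicity in $a$, for every model
\begin{equation}\label{loc}
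c\sqrt s\leq k_*-b(t)\leq C\sqrt{s\log(2/s)},\qquad k-b(t)\geq c\sqrt{s\log(2/s)} .
\end{equation}
Let $H=e^k-e^z-U$. By \eqref{loc}, the Gaussian bounds and the inequality
$U\geq e^{k-rs}-e^{z-\delta s}$, there is $\kappa\in(0,1/4)$ such that, at
$z=b(t)$,
\begin{equation}\label{H}
0\leq H\leq re^ks,\qquad|H_k|\leq Ce^ks^\kappa,\qquad|H_T|+|H_{kk}|\leq Ce^ks^{\kappa-1/2}.
\end{equation}
The bounds on the derivatives persist if, at this $z$, one moves $T$ by at most
$s/2$ and $k$ by at most $\sqrt s$. We fix $\eta=\min(\alpha/8,\kappa/5)$.

Over a duration $\theta$, the increment of $\xi$ lies in $[-\sqrt\theta,0]$ with
probability at least $c$. The strong Markov property and \eqref{loc} therefore
give, for $\theta\leq1$ and $t'\leq T$,
\begin{equation}\label{hit}
\P_{t,z}(0<T-\tau\leq\theta)\leq C\theta^{1/2-\eta}\sup_{y\leq k}p(t,z;T,y),\qquad
\P_{t,z}(\tau<t')\leq C\,\P_{t,z}(\xi_{t'}\leq k).
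\end{equation}
Let $\gamma(t)=(f/a)(t,b(t))$. By \eqref{loc}, $c\sqrt s\leq e^{-k}\gamma\leq C$.

\begin{aprop}\label{bdry}
One can choose $\mu,c_0>0$ such that the following holds for $a\in\V$ and $t<T$,
with $\ell=c_0s^{1/2+\eta}$. For $t\leq t'\leq t+\ell^2$ and $0<d\leq\ell$,
\begin{align}
|b(t')-b(t)|&\leq C\ell^{-\alpha}(t'-t)^{(1+\alpha)/2},\label{b1}\\
|W_{zz}(t,b(t)+d)-\gamma(t)|&\leq C\gamma(t)(d/\ell)^\alpha,\label{b2}\\
W(t,b(t)+d;T,k-\ell s^\eta)&\leq C\gamma(t)\ell^2.\label{b3}
\end{align}
If $a$ is $M$-Lipschitz on $[t,t+s/2]\times\R$, the exponent $\alpha$ may be
replaced by $1/2$.
\end{aprop}
The proof is in the appendix. Thanks to \eqref{b1}, the next linear estimates
apply to $L$ near the boundary, after rescaling by a fixed fraction of $\ell$.
They belong to the intermediate Schauder theory (see \cite{lie}, Chapters IV and
V).

\begin{aprop}\label{lin}
Let $\beta\in(0,1)$, let $g$ be H\"older continuous with exponent $(1+\beta)/2$,
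and let $\Omega_\rho=\{0\leq t\leq\rho^2,\ 0<z-g(t)<\rho\}$. Let $\varphi$ be
continuous on $\overline{\Omega_1}$ and solve in $\Omega_1$ a backward uniformly
parabolic equation with $C^\beta$ coefficients and bounded right-hand side $F$.
Put $n=\sup|\varphi|+\sup|F|+[\varphi(\cdot,g(\cdot))]_\beta$. Then
$|\varphi_z|\leq Cn\,(z-g(t))^{\beta-1}$ in $\Omega_{1/2}$. If $\varphi$ vanishes
on the graph of $g$, then $\|\varphi_z\|_{C^\beta(\Omega_{1/2})}\leq Cn$. The
constant depends only on $\beta$ and on the bounds for $g$ and the coefficients.
\end{aprop}

\section{The forward equation}
For a function $\varphi$ defined on the exercise boundary, let
$$\Hc[\varphi](t,z)=\E_{t,z}\big(e^{-r(\tau-t)}\varphi(\tau,\xi_\tau)1_{\{\tau<T\}}\big).$$

\begin{thm}\label{fwd}
Let $a\in\V$. The boundary $b(t;T,k)$ is continuously differentiable in $(T,k)$
for $T>t$. On $\{z>b(t;T,k)\}$, the derivatives $V_T,V_k,V_{kk}$ exist, are
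continuous, and
\begin{equation}\label{dup}
\D V=S-a(T,k)R,\qquad\mbox{where }S=\Hc[f]\mbox{ and }R=\Hc[\gamma b_k^2].
\end{equation}
Moreover $P=V_{kk}-V_k-R$ is a positive solution of $LP=0$ in this region, and
vanishes on the exercise boundary.
\end{thm}

\begin{arem}
For a Put which is not exercised at time $0$, equation \eqref{dup} reads
$$\D A_a(T,k)=\E\left(e^{-r\tau}(re^k-\delta e^{\xi_\tau})
\Big(1-\frac{a(T,k)}{a(\tau,\xi_\tau)}\,b_k(\tau)^2\Big)1_{\{\tau<T\}}\right).$$
In the Black-Scholes model $b_k=1$ and the right-hand side vanishes, in agreement
with \cite{ch}. In general, since $P>0$, Dupire's formula becomes
$$a(T,k)=\frac{\partial_TA_a+(r-\delta)\partial_kA_a+\delta A_a-S}{\partial_k^2A_a-\partial_kA_a-R}.$$
It is implicit, as $R$ and $S$ depend on the volatility before time $T$.
\end{arem}

\begin{adem}[of Theorem \ref{fwd}]
The class $\V$ is invariant under translations in $z$, so we may assume that $k$
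is close to $0$. Let $\varphi$ be continuous with $|\varphi|\leq s^{-\theta}$,
where $0\leq\theta\leq1/2-\kappa$. Summing \eqref{hit} over dyadic values of
$T-\tau$ gives
\begin{equation}\label{Hb}
|\Hc[\varphi]|\leq Cs^{-\theta-\eta},
\end{equation}
and shows that small values of $T-\tau$ contribute uniformly little. By
\eqref{b1} and the law of the iterated logarithm, $\xi$ crosses the boundary
immediately after touching it. Hence $\Hc[\varphi]$ solves $L\Hc[\varphi]=0$ above
the boundary and takes the boundary values $\varphi$ continuously. By \eqref{b2},
$W$ grows quadratically away from the boundary, so the continuity of $W$ implies
that of $b$ in $(t,T,k)$. Consequently $\tau$ is continuous in probability with
respect to $(T,k)$, and $\Hc[\varphi]$ is continuous in $(T,k)$ as soon as
$\varphi$ is.

\emph{First derivatives.} The discounted European price is a martingale, so the
early exercise premium $\Pi=V-U=W+H$ satisfies
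$$\Pi=\sup_{\vartheta}\E_{t,z}\big(e^{-r(\vartheta-t)}H(\vartheta,\xi_\vartheta)1_{\{\vartheta<T\}}\big)=\Hc[H].$$
Take two values of $k$, or of $T$, which differ by $\Delta$. We bound the
increment of $\Pi$ from both sides by using in each problem the optimal time of
the other, except that we do not exercise less than $2\Delta$ before the earlier
maturity. This exception costs $o(\Delta)$ by \eqref{H} and \eqref{hit}. The
continuity of $\tau$ and \eqref{H} then give
\begin{equation}\label{d1}
\Pi_k=\Hc[H_k],\qquad\Pi_T=\Hc[H_T].
\end{equation}
So $W_k$ and $W_T$ are continuous and vanish for $z\leq b$. For $z>b$ they solve
$LW_k=re^k$ and $LW_T=0$. One has $|W_T|\leq C/s$ by \eqref{Hb}. Since $W$ is
non-negative, non-increasing and convex in $e^k$, \eqref{b3} gives
$|W_k|\leq C\gamma\ell s^{-\eta}$ within distance $\ell$ of the boundary. By
Proposition \ref{lin}, in a neighbourhood of size $c\ell$ of $(t,b(t))$,
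\begin{equation}\label{Wkz}
|W_{kz}|+\ell^\alpha[W_{kz}]_\alpha\leq C\gamma s^{-\eta},\qquad
|W_{Tz}|+\ell^\alpha[W_{Tz}]_\alpha\leq Cs^{-2}.
\end{equation}
For fixed $t$, the point $z$ at which $W=\varepsilon$ has derivatives $-W_k/W_z$
and $-W_T/W_z$ in $k$ and $T$. By \eqref{b2} and \eqref{Wkz}, they converge
locally uniformly as $\varepsilon\to0$. Therefore $b$ is $C^1$ in $(T,k)$, with
$b_k=-W_{kz}(t,b)/\gamma$ and $b_T=-W_{Tz}(t,b)/\gamma$. On $[t,t+c\ell^2]$,
\begin{equation}\label{bk}
|b_k|+\ell^\alpha[b_k]_\alpha\leq Cs^{-\eta},\qquad|b_T|+\ell^\alpha[b_T]_\alpha\leq Cs^{-3}.
\end{equation}

\emph{Second derivative.} Let primes refer to the log-strike $k'=k-\Delta<k$. As
$\tau\leq\tau'$, \eqref{d1} and the strong Markov property give
$$\Pi_k-\Pi_k'=\Hc[\Pi_k-\Pi'_k]=\Hc[H_k-H_k'-W_k'].$$
Define $s_0$ by $\Delta=s_0^{1/2+3\eta}$. For $s\leq s_0$ one has
$|\Pi_k|+|\Pi_k'|\leq Cs_0^\kappa$. So the event $\{T-\tau\leq s_0\}$ contributes
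$O(s_0^{\kappa+1/2-\eta})=o(\Delta)$. For $s>s_0$ one has
$b-b'\leq Cs^{-\eta}\Delta=o(\ell)$. By \eqref{H} and \eqref{Wkz}, the boundary
value of $(H_k-H_k'-W_k')/\Delta$ is then bounded by $Cs^{\kappa-1/2}$, and it
tends to $H_{kk}-W_{kz}b_k=H_{kk}+\gamma b_k^2$. By dominated convergence, the
continuous function $\Pi_k$ has the continuous left derivative
\begin{equation}\label{d2}
\Pi_{kk}=\Hc[H_{kk}]+R,
\end{equation}
and so it is $C^1$ in $k$. Since $\D U=0$ and $\D H=f$, equation \eqref{dup}
follows from \eqref{d1} and \eqref{d2}.

These two formulas also give
$$e^{rs-k}P=p(t,z;T,k)-\E_{t,z}\big(p(\tau,\xi_\tau;T,k)1_{\{\tau<T\}}\big).$$
Hence $LP=0$ and $P$ vanishes on the boundary. With the last argument of $p$
replaced by $y\geq k$, the right-hand side is a continuous version of the density
of $\xi_T$ on $\{\tau=T\}$. So $P\geq0$. At $z=k$ the right-hand side is at least
$cs^{-1/2}-Cs^{\kappa-\eta-1/2}$, which is positive for small $s$. The strong
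maximum principle gives $P>0$.
\end{adem}

The function $\gamma$ contains $a$, so the boundary values of $R$ are no more
regular than $a$. The next result says that nothing further is lost.

\begin{aprop}\label{hold}
Let $(T,k)$ and $(T',k')$ be at parabolic distance $\Delta\leq1$, and let primes
refer to the second pair. Let $(t,z)$ lie in both continuation regions, and put
$m=\E_{t,z}((T-\tau)^{-1/8}1_{\{\tau<T\}})$. For $Z=R$ and $Z=S$,
\begin{equation}\label{h1}
|Z|\leq Ce^km,\qquad|Z-Z'|\leq Ce^k(m+m')\Delta^\alpha .
\end{equation}
If moreover $a$ is $M$-Lipschitz on $[0,1-\varepsilon]\times\R$, $t\leq1/2$ and
$T,T'\geq3/4$, then, with an absolute constant $N$,
\begin{equation}\label{h2}
\forall\theta\in[4\varepsilon,1],\qquad|Z-Z'|\leq Ce^k\big(\theta^{1/4}\Delta^\alpha+\theta^{-N}\Delta^{1/2}\big).
\end{equation}
\end{aprop}

\begin{adem}
We take $k=0$ and treat $R$, whose boundary values are $g=W_{kz}(t,b)^2/\gamma$.
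The boundary values of $S$ satisfy the same estimates as $g$, directly from
\eqref{b1} and \eqref{bk}.

Consider first a time $t$ such that $\Delta\leq cs^N$, where $N$ is chosen below.
Let $\bar b=\max(b,b')$, which satisfies \eqref{b1}, and let $\psi=W_k-W_k'$. By
\eqref{d1} and \eqref{d2}, $|W_T|+|W_{kk}|\leq C/s$ where $W>0$, while $W_T$ and
$W_k$ vanish elsewhere. Interpolation gives $|\psi|\leq C\Delta/s$. Above $\bar b$
one has $|L\psi|\leq C\Delta$. On $\bar b$,
$$W_k(t,\bar b)=(\bar b-b)\int_0^1W_{kz}(t,b+x(\bar b-b))dx,$$
and likewise for $W_k'$. By \eqref{Wkz} and \eqref{bk}, the local $C^\alpha$ norms
of $b-b'$ and of the boundary values of $\psi$ are thus at most $C\Delta$ times a
fixed power of $1/s$. By Proposition \ref{lin}, there is an absolute constant
$N_0$, independent of $\alpha$, such that
$$|b-b'|\leq C\Delta s^{-N_0},\qquad|\psi_z(t,\bar b+d)|\leq C\Delta s^{-N_0}d^{\alpha-1}\quad\mbox{for }d\leq c\ell.$$
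Take $N=N_0+2$ and $d=\Delta s^{-N_0-1}$. The last bound becomes
$Csd^\alpha\leq C\gamma d^\alpha$. By \eqref{Wkz}, the values of $W_{kz}$ and
$W'_{kz}$ at $\bar b+d$ differ from their boundary values by at most
$C\gamma s^{-\eta}(d/\ell)^\alpha$. Also
$|\gamma'/\gamma-1|\leq C(\Delta s^{-N})^\alpha$. Hence
$|g-g'|\leq Cs^{-2\eta}(\Delta s^{-N})^\alpha$.

Next, $|g|+\ell^\alpha[g]_\alpha\leq Cs^{-2\eta}$, and $R\leq Cs^{-3\eta}$ by
\eqref{Hb}. Proposition \ref{lin} gives
$|R(t,z)-g(t)|\leq Cs^{-3\eta}((z-b)/\ell)^\alpha$ near the boundary, and likewise
for $R'$. Therefore
\begin{equation}\label{h3}
|R-R'|(t,\bar b(t))\leq Cs^{-3\eta}(\Delta s^{-N})^\alpha\qquad\mbox{when }\Delta\leq cs^N.
\end{equation}
We now fix $\alpha=1/(16N)$, so that $3\eta+N\alpha\leq1/8$.

Let $s_1=(\Delta/c)^{1/N}$, and stop the discounted martingale associated with
$R-R'$ at $\tau\wedge\tau'\wedge\max(t,T-s_1)$. If the boundary $\bar b$ is reached
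before $T-s_1$, we use \eqref{h3}. On the remaining event we bound $R$ and $R'$
separately. The contribution of $R$ is at most
$$C\,\E_{t,z}\big((T-\tau)^{-2\eta}1_{\{0<T-\tau\leq s_1\}}\big)
\leq C\Delta^\alpha\,\E_{t,z}\big((T-\tau)^{-1/8}1_{\{0<T-\tau\leq s_1\}}\big),$$
and that of $R'$ is similar, with $2s_1$ in place of $s_1$. This proves
\eqref{h1}.

Inequality \eqref{h2} is trivial if $s_1\geq\theta$, since $R$ and $R'$ are
bounded. Suppose $s_1<\theta$. At times such that $s\geq\theta$, the last assertion
of Proposition \ref{bdry} applies. So \eqref{Wkz}, \eqref{bk} and \eqref{h3} hold
there with $1/2$ in place of $\alpha$, and these times contribute at most
$C\theta^{-N}\Delta^{1/2}$. By \eqref{hit}, later times contribute at most
$C\theta^{3/8-\eta}\Delta^\alpha$.
\end{adem}

\section{Exact calibration}
From now on $a_0$ is a smooth model, and constants may depend on it. We take $M$
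so large that $a_0$ is $M$-Lipschitz and that $\V$ contains a
$C^\alpha$-neighbourhood of $a_0$.

Suppose that a surface of quotes, when read as European prices, has Dupire
volatility $a_0$. The next result produces a model in which the same quotes are
American prices.

\begin{thm}\label{exist}
There exist $T_0>0$ and $a\in\V$ such that $A_a(T,k)=E_{a_0}(T,k)$ for all
$T\leq T_0$ and all $k\leq0$.
\end{thm}

We take the European surface of $a$ as the unknown. Since prices are very small
far from the money, we need weights. Let $p_0(T,k)$ and $F_0(T,k)$ be the density
and the distribution function of $\xi_T$ in the model $a_0$, and let
$v=v(T,k)=2(T^{-1/2}+|k|/T)$. The following estimates are proved in the appendix.

\begin{aprop}\label{dens}
Let $K>0$. For $k\leq K\sqrt T$, with constants depending on $K$,
$$cvF_0\leq p_0\leq CvF_0,\qquad\sup_{y\leq k}p_0(T,y)\leq Cp_0(T,k),\qquad
v^{-1}|\partial_kp_0|+v^{-2}|\partial_Tp_0|\leq Cp_0 .$$
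\end{aprop}

In particular $p_0$, like $v$ and $e^k$, varies by a bounded factor on the
cylinder $(T-v^{-2},T]\times(k-v^{-1},k+v^{-1})$. Let $|u|_{T,k}$ be the
$C^{2+\alpha}$ norm of $u$ on this cylinder after rescaling it to unit size, and
let
$$\|u\|=\sup_{T,k}\frac{v^{2+\alpha}\,|u|_{T,k}}{e^kp_0(T,k)} .$$

\begin{aprop}\label{prem}
Let $K>0$. There exist $\varrho,v_0>0$ with the following property. Let
$T_0\leq1$, and let $u$ be a function on $(0,T_0]\times\R$ which vanishes for
$k\geq K\sqrt T$ and satisfies $\|u\|\leq\varrho$. Then $E_{a_0}+u$ is the
European surface up to $T_0$ of a model $a=a[u]\in\V$, and
\begin{equation}\label{pr}
|A_a-E_a|_{T,k}\leq Cv^{-5/2}e^kp_0(T,k)\qquad\mbox{if }T\leq T_0,\ k\leq2\sqrt T\mbox{ and }v\geq v_0 .
\end{equation}
These functions $u$ form a convex set, which is compact for the uniform norm. On
this set, $u\mapsto a[u]$ is continuous for the uniform norms.
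\end{aprop}

\begin{adem}
Let $\D_0$ be Dupire's operator for $a_0$. Put $a=a_0+h$, where
$$h=\frac{\D_0u}{e^{k-rT}p_0+u_{kk}-u_k}$$
for $T\leq T_0$, and $h$ is constant in time afterwards. For small $\varrho$, the
denominator is within a factor $2$ of $e^{k-rT}p_0$. On each cylinder,
$|h|\leq C\varrho v^{-\alpha}$ and $[h]_\alpha\leq C\varrho$. As $1/v$ is Lipschitz
for the parabolic distance, $\|h\|_{C^\alpha}\leq C\varrho$, and $a\in\V$ for small
$\varrho$. By construction $\D(E_{a_0}+u)=0$. The bounded function
$E_a-E_{a_0}-u$ solves this equation and vanishes at $T=0$, so it is zero. In
particular, the density of $\xi_T$ in the model $a$ is at most $2p_0$. The
assertions on compactness and continuity follow from Ascoli's theorem and the
decay of the bounds on $u$ and $h$ as $v\to\infty$.

Let $k\leq2\sqrt T$ and let $v$ be large. Then either $k\leq-\sqrt T$ or $T$ is
small. In both cases \eqref{loc} shows that $b(0)<0$ on the whole cylinder, so that
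$\D(A_a-E_a)=S-aR$ there. By \eqref{hit} and Proposition \ref{dens},
$$\P(0<T-\tau\leq\theta)\leq C\min(\theta^{1/2-\eta},v^{-1})\,p_0\leq C\theta^{1/4-\eta/2}v^{-1/2}p_0 .$$
Hence $m\leq Cv^{-1/2}p_0$. By \eqref{h1}, the $C^\alpha$ norm of $S-aR$ on the
cylinder is at most $Cv^{-1/2}e^kp_0$.

Next, by \eqref{H} and \eqref{hit},
$$0\leq A_a-E_a\leq re^k\E(T-\tau)\leq Ce^kI,\qquad\mbox{where }I=\int_0^TF_0(t,k)dt .$$
We claim that $I\leq Cv^{-3}p_0$. If $|k|\leq C\sqrt T$, this follows from $I\leq T$
and the Gaussian lower bound. If $k\leq-\sqrt T$, we use Proposition \ref{dens}, the
fact that $v$ decreases in time, and Tanaka's formula in the model $a_0$:
$$I\leq\frac Cv\int_0^Tp_0(t,k)dt\leq\frac Cv\Big(\int_{-\infty}^kF_0(T,y)dy+I\Big)\leq\frac Cv\big(v^{-2}p_0+I\big).$$
The claim follows for large $v$. All these bounds hold on a slightly larger
cylinder, and the interior Schauder estimate at scale $1/v$ gives \eqref{pr}.
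\end{adem}

\begin{adem}[of Theorem \ref{exist}]
Take $K=1$. Let $\chi$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on
$[1,+\infty)$. On the compact convex set of Proposition \ref{prem}, consider the
map
$$u\longmapsto-\chi(k/\sqrt T)\,(A_{a[u]}-E_{a[u]}).$$
Since $v\geq T_0^{-1/2}$, \eqref{pr} bounds the norm of the image by
$CT_0^{1/4-\alpha/2}$. So the set is mapped into itself when $T_0$ is small. The
map is continuous, because prices depend continuously on $a$ and pointwise
convergence within this set is uniform. Schauder's theorem gives a fixed point $u$.
For $k\leq0$ it satisfies $A_{a[u]}=E_{a[u]}-u=E_{a_0}$.
\end{adem}

\section{Non-uniqueness}
\begin{thm}\label{main}
Let $r>0$, $\delta\geq0$, and let $a_0$ be any smooth model. There exist
$\varepsilon>0$ and a non-empty open interval $J$ with the following property. For
every smooth function $\phi$ with compact support in $(1-\varepsilon,1]\times J$
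and small enough $C^{2+\alpha}$ norm, there is a model $a\in\V$, equal to $a_0$ up
to time $1-\varepsilon$, such that
$$\forall T\in(0,1],\ \forall k\in\R,\qquad A_a(T,k)=A_{a_0}(T,k),$$
whereas $E_a=E_{a_0}+\phi$ on $(0,1]\times J$.
\end{thm}

\begin{arem}
Distinct functions $\phi$ give distinct models. In particular, on any finite
horizon, infinitely many local volatilities have exactly the Black-Scholes
American Put prices. When $\delta=0$, American Calls are European, so these models
agree on all American Puts and disagree on American Calls.
\end{arem}

Let $k_1=\sup\{k:b(0;1,k)\leq0\}$ in the model $a_0$. By \eqref{loc},
$0<k_1<\infty$. This is the log-strike beyond which exercise is immediate. We take
$J=(k_1+1,k_1+2)$, and $\varrho$ as in Proposition \ref{prem} with $K=2(k_1+2)$.
For small $\varepsilon$, let ${\mathcal K}_\varepsilon$ be the set of functions $u$
with $\|u\|\leq\varrho$ which vanish for $T\leq1-\varepsilon$ and for
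$k\geq k_1+2$. We write $a=a[u]=a_0+h$, and a superscript $0$ refers to $u=0$.
The symbol $o(1)$ denotes a quantity which tends to $0$ with $\varepsilon$,
uniformly over ${\mathcal K}_\varepsilon$.

The argument of the previous section meets two obstacles. First, the early
exercise premium is no longer small. To deal with this, we call \emph{mild} a
function $Z$ of $(T,k)$, depending on $u$, with values in a Banach space, which
has the following properties. It is bounded uniformly in $u$ and $\varepsilon$, it
equals $Z^0$ for $T\leq1-\varepsilon$, and for each $\nu>0$ there is $C_\nu$ such
that
$$|Z(T,k)-Z(T',k')|\leq\nu\Delta^\alpha+C_\nu\Delta^{1/2}$$
for all small $\varepsilon$ and all $u\in{\mathcal K}_\varepsilon$. Lipschitz
functions of mild functions are mild. On a rectangle,
\begin{equation}\label{mild}
Z\mbox{ mild}\quad\Longrightarrow\quad\|Z-Z^0\|_{C^\alpha}=o(1).
\end{equation}
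Indeed, comparison with time $1-\varepsilon$ gives $\sup|Z-Z^0|=o(1)$. This
controls the H\"older quotients when $\Delta$ is bounded below, and the definition
controls them when $\Delta$ is small.

Second, the sensitivity of the price to the volatility vanishes at the critical
strike. We remove this degeneracy by taking a signed square root of $W(0,0)$.

\begin{aprop}\label{root}
Let $k_0<0$. There is a rectangle $\Sigma$, which is a neighbourhood of
$\{1\}\times[k_0,k_1]$ in $(0,1]\times\R$, such that for small $\varepsilon$ one can
associate with each $u\in{\mathcal K}_\varepsilon$ uniformly bounded continuous
functions $\Phi,\Lambda$ on $\Sigma$ satisfying
\begin{equation}\label{Phi}
A_a=e^k-1+(\Phi^+)^2,\qquad\Phi_{kk}=\Lambda+Z_1,\qquad\Phi_T=a\Lambda+Z_2,
\end{equation}
where $\Phi,Z_1,Z_2$ are mild. The function $\Lambda^0$ is $C^\alpha$ and bounded
below by a positive constant. For each $(T,k)$, $\Phi(T,k)$ is continuous in $u$.
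\end{aprop}

\begin{adem}
Let $T\geq3/4$ and $k\in[k_0-1,k_1+1]$. Fix $D>0$ larger than all the values of
$-b(0)$. For a function $\varphi$ of $(t,z)$, put
$\widehat\varphi(t,y)=\varphi(t,b(t)+y)$. We work with $t\leq1/2$, where $a=a_0$ is
smooth, and with $0\leq y\leq D+1$. Each use of the Schauder estimates shrinks this
region slightly, keeping $t=0$ and $y\in[0,D]$. All bounds are uniform in $u$,
$\varepsilon$, $T$ and $k$.

\emph{Smoothness in $(t,y)$.} We bootstrap as in \cite{sch}. By \eqref{b2} and the
equation, $W_t$ vanishes continuously on the boundary. It solves
$LW_t=-a_t(W_{zz}-W_z)$, whose right-hand side is bounded. Proposition \ref{lin}
and the level set argument which gave \eqref{bk} show that
$b_t=-W_{tz}(t,b)/\gamma$ is $C^\alpha$. Suppose that $b_t\in C^{j+\alpha}$. Then
$L$ has $C^{j+\alpha}$ coefficients in the variables $(t,y)$. The boundary
Schauder estimates, applied first to $\widehat{W_z}$ and then to $\widehat{W_t}$,
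which both vanish at $y=0$, put these functions in $C^{j+2+\alpha}$. So
$b_t\in C^{j+1+\alpha}$.

Hence $b$ and $\widehat W$ are bounded in every $C^n$. So are $\widehat{W_k}$,
$\widehat{W_T}$ and $\widehat P$, which have zero boundary values. The same then
holds for $b_k$ and $b_T$, and finally for $\widehat R$ and $\widehat S$. By
interpolation, all these functions are continuous in $(T,k)$ with values in $C^n$.

\emph{Dependence on $(T,k)$.} It follows that $b$, $\widehat W$ and the
coefficients of $L$ in the variables $(t,y)$ are Lipschitz in $(T,k)$ with values
in every $C^n$. The proof of Proposition \ref{hold} shows that the increments of
$\widehat{W_k}$ are $O(\Delta)$ in the uniform norm. The Schauder estimates for the
difference of two equations make them $O(\Delta)$ in every $C^n$. So the increments
of $b_k$, and of the boundary values of $R$ and $S$, are $O(\Delta)$ in every $C^n$.
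The same Schauder estimates now bound the $C^n$ norm of an increment of
$\widehat R$ or $\widehat S$ by $C$ times its uniform norm, plus $C\Delta$. By
\eqref{h2}, $\widehat R$ and $\widehat S$ are mild with values in $C^n$.

Now fix $t=0$, and let $\equiv$ denote equality up to mild terms. By Theorem
\ref{fwd},
$$W_{kk}=P+R+W_k,\qquad W_T=a(T,k)P+S-(r-\delta)V_k-\delta V .$$
Thus $\widehat{W_{kk}}\equiv\widehat P$ and
$\widehat{W_T}\equiv a(T,k)\widehat P$. Let $\dot b=-P_z(0,b(0))/\gamma(0)$. The
formula $b_T=-W_{Tz}/\gamma$ gives $b_T\equiv a(T,k)\dot b$. Differentiating
$b_k=-W_{kz}/\gamma$ gives $b_{kk}\equiv\dot b$, since $\gamma(0)$ is a smooth
function of $(k,b(0))$. Consider the following elements of $\R\times C^6([0,D])$:
$$\Xi=\big(b(0),\widehat W\big),\qquad\dot\Xi=\big(\dot b,\widehat P+\dot b\,\partial_y\widehat W\big).$$
Then $\Xi$ and $\Xi_k$ are mild, and the chain rule gives
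\begin{equation}\label{Xi}
\Xi_{kk}\equiv\dot\Xi,\qquad\Xi_T\equiv a(T,k)\dot\Xi .
\end{equation}
The second components of $\Xi$ and $\dot\Xi$ vanish at $y=0$ together with their
first derivatives.

\emph{The square root.} Extend each $w\in C^6([0,D])$ to $y<0$ by its Taylor
polynomial of degree $6$ at $0$. Let
$$G_w(y)=\int_0^1(1-x)w''(xy)dx,\qquad\Psi^z(\beta,w)=(z-\beta)\sqrt{G_w(z-\beta)} .$$
When $w(0)=w'(0)=0$, one has $w(y)=y^2G_w(y)$. By \eqref{b2} and the monotonicity
of $W$ in $z$, $G_{\widehat W}\geq c$ on $[0,D]$, and therefore on $[-c,D]$. We also
know that $b^0(0;1,k)\leq0$ for $k\leq k_1$, and that $b(0)-b^0(0)=O(\varepsilon)$ by
\eqref{bk}. So, for a small enough $\Sigma$, the function $\Psi^z$ with $z=0$ has
three bounded derivatives in a fixed neighbourhood of the range of $\Xi$. With
this value of $z$, put
$$\Phi=\Psi^z(\Xi),\qquad\Lambda=d\Psi^z(\Xi)\dot\Xi .$$
If $b(0)\leq0$, then $\Phi=\sqrt{W(0,0)}$. Otherwise $\Phi<0$ and $W(0,0)=0$. This
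is the first equality in \eqref{Phi}, and the other two follow from \eqref{Xi}.

For $z>b(0)$, differentiating $\Psi^z(\beta,w)^2=w(z-\beta)$ gives
$$d\Psi^z(\Xi)\dot\Xi=\frac{P(0,z)}{2\sqrt{W(0,z)}}>0 .$$
As $z\downarrow b(0)$, this tends to $P_z(0,b(0))/\sqrt{2\gamma(0)}$, which is
positive by Hopf's lemma. So $\Lambda^0>0$ on $\{1\}\times[k_0,k_1]$, and on
$\Sigma$ after shrinking it. Moreover
$\Phi^0_T-a_0\Phi^0_{kk}=Z_2^0-a_0Z_1^0$ is $C^\alpha$. After shrinking $\Sigma$
again, $\Phi^0\in C^{2+\alpha}$, and so $\Lambda^0\in C^\alpha$.

Last, $W$ is continuous in $u$. So is $b(0)$, by the quadratic growth \eqref{b2},
and so is $\Xi$, by the $C^n$ bounds.
\end{adem}

\begin{adem}[of Theorem \ref{main}]
\emph{Low strikes.} Let $\chi_1:\R\to[0,1]$ be the translate of a fixed smooth
function which equals $1$ for $k\leq k_0$ and $0$ for $k\geq k_0+1$. Put
$$N_1(u)=A_a-A_{a_0}-u=(A_a-E_a)-(A_{a_0}-E_{a_0}).$$
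By \eqref{pr}, we can fix $k_0<-1$ so negative that $\|\chi_1N_1(u)\|\leq\varrho/4$
for all $\varepsilon$ and all $u\in{\mathcal K}_\varepsilon$.

\emph{Intermediate strikes.} Let $\Sigma$ be given by Proposition \ref{root}.
Choose $k_2>k_1$ and a smooth function $\chi_2(k)\geq0$ such that
$\chi_1+\chi_2=1$ on $(-\infty,k_2]$. We require its support to lie in
$(-\infty,k_1+1)$ and in the interior of the range of strikes of $\Sigma$. For a
small $\nu>0$, let $q(k)$ be a smooth function within $\nu$ of
$\Lambda^0/(e^{k-rT}p_0)$ at $T=1$. It is bounded above and below by positive
constants which do not depend on $\nu$. Put
$$\Theta=\Phi-\Phi^0-qu,\qquad N_2(u)=\Theta/q .$$
By \eqref{Phi} and the European equation,
\begin{align*}
(\partial_T-a\partial_k^2)(\Phi-\Phi^0)&=h\Lambda^0+(Z_2-Z_2^0)-a(Z_1-Z_1^0),\\
(\partial_T-a\partial_k^2)u&=he^{k-rT}p_0-(a+r-\delta)u_k-\delta u .
\end{align*}
On $\Sigma$, the function $u$ is bounded in $C^{2+\alpha}$ and vanishes for
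$T\leq1-\varepsilon$. Hence
\begin{equation}\label{small}
\|u\|_{C^\alpha}+\|u_k\|_{C^\alpha}+\sup|u_{kk}|+\sup|u_T|=o(1).
\end{equation}
Similarly $[h]_\alpha\leq C$ and $\sup|h|=o(1)$. With \eqref{mild}, we obtain
$$(\partial_T-a\partial_k^2)\Theta=h\big(\Lambda^0-qe^{k-rT}p_0\big)+o(1)\qquad\mbox{in }C^\alpha(\Sigma).$$
The factor of $h$ is a fixed $C^\alpha$ function, which is at most $C\nu+o(1)$ in
absolute value for $T\geq1-\varepsilon$. So the right-hand side has $C^\alpha$ norm
at most $C\nu+o(1)$. Since $\Theta$ vanishes for $T\leq1-\varepsilon$ and
$\sup|\Theta|=o(1)$, the interior Schauder estimate gives
$\|\Theta\|_{C^{2+\alpha}}\leq C\nu+o(1)$ near the support of $\chi_2$. Then
$\Theta$ also satisfies \eqref{small}, so that the derivatives and H\"older
seminorms of $\chi_2/q$ only multiply terms which are $o(1)$. Therefore
$$\|\chi_2N_2(u)\|\leq C\nu+o(1),$$
where $C$ does not depend on $\nu$. We fix $\nu$, and then $\varepsilon$, so that
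this is at most $\varrho/4$.

\emph{High strikes.} One has $b^0(0;1,k_2)>0$. By \eqref{bk}, after decreasing
$\varepsilon$, $b(0;T,k_2)>0$ for all $T\geq1-\varepsilon$ and
$u\in{\mathcal K}_\varepsilon$. As $b$ is non-decreasing in $k$,
\begin{equation}\label{high}
A_a(T,k)=A_{a_0}(T,k)=e^k-1\qquad\mbox{for }T\geq1-\varepsilon\mbox{ and }k\geq k_2 .
\end{equation}

\emph{Conclusion.} Suppose that $\|\phi\|\leq\varrho/2$. The map
$$u\longmapsto\phi-\chi_1N_1(u)-\chi_2N_2(u)$$
sends the compact convex set ${\mathcal K}_\varepsilon$ into itself. It is
continuous, because its value at each point $(T,k)$ is. Let $u$ be a fixed point,
given by Schauder's theorem, and let $a=a[u]$. For $k\in J$ one has $u=\phi$, which
is the assertion on European prices. For $k\leq k_2$, the fixed point equation
reads
$$\chi_1(A_a-A_{a_0})+\frac{\chi_2}q(\Phi-\Phi^0)=0 .$$
Where $\chi_2=0$, this gives $A_a=A_{a_0}$. Where $\chi_2>0$, the two terms cannot
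have opposite signs, since $A_a$ is a non-decreasing function of $\Phi$ by
\eqref{Phi}. So $\Phi=\Phi^0$, and again $A_a=A_{a_0}$. The strikes $k\geq k_2$ are
covered by \eqref{high}. For $T\leq1-\varepsilon$, the two models coincide up to
maturity.
\end{adem}

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
The first step below combines flows with the rescaling of time used in
\cite{jll}. The idea of controlling a stopping boundary through probabilistic
formulas for the gradient of the value function comes from De Angelis and Stabile
\cite{das}. The third step adapts the compactness method of De Silva \cite{ds}.

\begin{adem}[of Proposition \ref{bdry}]
We take $0$ as the reference log-strike, and we fix $t$ and $s=T-t$.

\emph{Step 1: flows in smooth comparison models.} Extend $\varsigma=\sqrt{2a}$ so
that it is constant in time outside $[0,1]$. We mollify either $\varsigma$ at the
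parabolic scale $\sqrt s$, or the Lipschitz function close to it. This gives a
smooth $\bar\varsigma$ such that
$$\sqrt s\,|\bar\varsigma_z|+s|\bar\varsigma_t|\leq C,\qquad
|\varsigma-\bar\varsigma|\leq\lambda_0:=C\min(s^{\alpha/2},\mu)\leq C\sqrt\mu\,s^{2\eta}.$$
Let $W^\lambda$ correspond to the volatility $\bar\varsigma+\lambda$, so that
$W^{-\lambda_0}\leq W\leq W^{\lambda_0}$. We claim that
\begin{equation}\label{cone}
s|W^\lambda_t|+\sqrt s\,|W^\lambda_k|+|\partial_\lambda W^\lambda|\leq Cs^{1/2-\eta}W^\lambda_z
\end{equation}
for almost all $(t',z,k,\lambda)$ with $t\leq t'\leq t+s/2$, $z\leq k_*$, $|k|\leq1$
and $|\lambda|\leq\lambda_0$.

Let $s'=T-t'$. Realize $X_\theta=\xi_{t'+s'\theta}$, $\theta\in[0,1]$, with
$X_0=z$, as the solution of an SDE driven by a fixed Brownian motion on $[0,1]$.
By It\^o's formula,
$$W^\lambda=\sup_{\tau\leq1}\E\Big(s'\int_0^\tau e^{-rs'\theta}(\delta e^{X_\theta}-re^k)d\theta
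+e^{-rs'}(e^{X_1}-e^k)^+1_{\{\tau=1\}}\Big).$$
This function is locally Lipschitz in all its variables. At a point where it is
differentiable, its gradient is that of the expectation with the optimal $\tau$
frozen. For this $\tau$, define the positive linear functional
$$Q(Y)=\E\Big(s'\int_0^\tau\delta e^{X_\theta-rs'\theta}Y_\theta\,d\theta
+e^{X_1-rs'}Y_11_{\{\tau=1,\,X_1>k\}}\Big).$$
Then $W^\lambda_z=Q(\partial_zX)$ and $0\leq-W_k^\lambda=Q(1)-W^\lambda\leq Q(1)$.
Since $W^\lambda\geq0$, one has
\begin{equation}\label{Q}
Q(1)\geq cs\,\E(\tau).
\end{equation}
Since $z\leq k_*$, both $W^\lambda$ and the expectation of the terminal term lie
between $0$ and $Q(|X-z|)$. So the expectation of the integral term is at most
$Q(|X-z|)$ in absolute value. Differentiating in $t'$ and $\lambda$, and using
\eqref{Q} for the derivatives of the discount factors, we bound the left-hand side
of \eqref{cone} by $C\sqrt s\,Q(Y)$, where
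$$Y=1+\frac1{\partial_zX}+\frac{|X-z|+s|\partial_{t'}X|+|\partial_\lambda X|}{\sqrt s}.$$

Let $G$ be any of the processes $1/\partial_zX$, $(X-z)/\sqrt s$,
$\sqrt s\,\partial_{t'}X$, $\partial_\lambda X/\sqrt s$ and $e^{X-z}$. It starts from
$0$ or $1$, and its drift and diffusion coefficients are bounded by $C(1+|G|)$.
Since $\tau\leq1$, the inequalities of Burkholder-Davis-Gundy, Jensen and Gronwall
give
$$\E\big(\sup_{\theta\leq\tau}|G_\theta-G_0|^n\big)\leq C_n\E(\tau),\qquad n\geq2 .$$
As $1_{\{\tau=1\}}\leq\tau\leq1$, we deduce with \eqref{Q} that
$$Q(Y^n)\leq C\,\E\big(\tau\sup_{\theta\leq\tau}e^{X_\theta-z}Y_\theta^n\big)\leq C_n\E(\tau)\leq C_ns^{-1}Q(1).$$
H\"older's inequality yields $Q(Y)\leq C_ns^{-1/n}Q(1)$. Moreover
$Q(1)^2\leq Q(\partial_zX)Q(Y)$. Hence $Q(Y)\leq C_ns^{-2/n}W_z^\lambda$, and
\eqref{cone} follows by taking $n\geq2/\eta$.

\emph{Step 2: flatness at scale $\ell$.} Let $\omega(y)=(y^+)^2/2$. Take $c_0$ small
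and $\mu\leq c_0^4$, and let $z_0$ be the exercise boundary of $W^0$ at time $t$. By
\eqref{loc}, all points within a fixed multiple of $\ell$ of $z_0$ lie below
$k_*-c\sqrt s$. For such $z$ and for $0\leq t'-t\leq C\ell^2$, integration of
\eqref{cone} along segments gives
$$W^0(t,z-Cc_0\ell)\leq W(t',z)\leq W^0(t,z+Cc_0\ell),$$
because $s^{1/2-\eta}(\ell^2/s+\lambda_0)\leq Cc_0\ell$. In particular
$|b(t)-z_0|\leq Cc_0\ell$. In the same way,
$W(t,z;T,-\ell s^\eta)\leq W^0(t,z+C\ell)$.

For $z_0<z\leq z_0+C\ell$, the equation of $W^0$, together with \eqref{cone} and
$|f_z|\leq Cf/\sqrt s$, gives
$$W^0_{zz}=(1+O(c_0))\gamma+O(c_0/\ell)W_z^0+O(W^0).$$
Since $W^0=W^0_z=0$ at $z_0$, it follows that
$W^0(t,z)=(1+O(c_0))\gamma\,\omega(z-z_0)$. This proves \eqref{b3}. It also shows
that, for the same $(t',z)$,
\begin{equation}\label{flat}
\gamma(t)\,\omega(z-b(t)-Cc_0\ell)\leq W(t',z)\leq\gamma(t)\,\omega(z-b(t)+Cc_0\ell).
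\end{equation}

\emph{Step 3: improvement of flatness.} Let $\beta\in\{\alpha,1/2\}$ and
$O_\rho=[0,\rho^2]\times[-\rho,\rho]$. We show that there are $\rho,\epsilon_1>0$
with the following property. Let $\epsilon\leq\epsilon_1$, and let $w\geq0$ solve
$\tilde Lw=\tilde f1_{\{w>0\}}$ in $O_1$. Assume that the coefficients of
$\tilde L-(\partial_t+\partial_z^2)$ and the function $\tilde f-1$ are bounded by
$\epsilon_1\epsilon$, that $\{w(0,\cdot)>0\}=\{z>0\}$, and that
$\omega(z-\epsilon)\leq w\leq\omega(z+\epsilon)$. Then
\begin{equation}\label{imp}
\omega(z-\rho^{1+\beta}\epsilon)\leq w\leq\omega(z+\rho^{1+\beta}\epsilon)\qquad\mbox{in }O_\rho .
\end{equation}
Suppose that there is a sequence of counterexamples with $\epsilon_1\to0$. The
functions $(w-\omega)/\epsilon$ are bounded in absolute value by $z^++\epsilon$. On
$\{z>\epsilon\}$, their images under $\tilde L$ tend to $0$. By interior estimates,
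a subsequence converges uniformly on $O_{1/2}$ to a function $w_\infty$ with
$|w_\infty|\leq z^+$, which solves the backward heat equation for $z>0$. By odd
reflection, there are $\theta\in[-1,1]$ and an absolute constant $C_0$ such that
$|w_\infty-\theta z^+|\leq C_0\rho^2z^+$ in $O_{2\rho}$, for all $\rho\leq1/8$. We
fix $\rho\leq1/8$ such that $(C_0+7)\rho^2\leq\rho^{1+\beta}/2$.

For $\nu>0$, let
$$G=\Big(\frac\nu{4\rho^2-t+\nu}\Big)^{3/2}\exp\Big(-\frac{z^2}{4(4\rho^2-t+\nu)}\Big),\qquad
\psi_\pm=\theta\pm\big((C_0+2-z)\rho^2+4G\big),$$
and $w_\pm=\omega(z+\epsilon\psi_\pm)$. We fix $\nu<\rho^2$ so small that
$G\leq\rho^2$ in $O_\rho$. One has $z(G_t+G_{zz})+2G_z=0$. Therefore, on
$O_{2\rho}\cap\{w_\pm>0\}$,
$$\tilde Lw_\pm-\tilde f=\epsilon\big(z(\partial_t+\partial_z^2)\psi_\pm+2\partial_z\psi_\pm\big)+o(\epsilon)=\mp2\rho^2\epsilon+o(\epsilon).$$
Far enough in the sequence, $\tilde L(w-w_+)\geq0$ on $\{w>w_+\}$ and
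$\tilde L(w_--w)\geq0$ on $\{w_->w\}$.

We check that $w_-\leq w\leq w_+$ on the parabolic boundary of $O_{2\rho}$. Where
$z\leq-\sqrt\nu$, the three functions vanish. Where $z\geq\sqrt\nu$, we use the
bound on $w_\infty$ and the convergence of $(w_\pm-\omega)/\epsilon$ to $z\psi_\pm$.
Where $t=4\rho^2$ and $|z|\leq\sqrt\nu$, one has $4G\geq3$, so that
$\pm\psi_\pm\geq1$. By the maximum principle, $w_-\leq w\leq w_+$ in $O_{2\rho}$.

In $O_\rho$ one has $|\psi_\pm-\theta|\leq\rho^{1+\beta}/2$. The assumption on
$w(0,\cdot)$ then forces $|\theta|\leq\rho^{1+\beta}/2$. So \eqref{imp} holds, which
is a contradiction.

\emph{Step 4: iteration.} By a linear change of time, assume that $a(t,b(t))=1$.
For $d\leq\ell$, consider $W(t+d^2\,\cdot\,,b(t)+d\,\cdot)/(\gamma d^2)$. It solves an
equation as in Step 3, with errors in the coefficients bounded by
$$C(d^\alpha+d/\sqrt s)\leq Cc_0^\alpha(d/\ell)^\alpha .$$
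For small $c_0$, \eqref{flat} allows us to apply Step 3 inductively with
$d=\rho^j\ell$ and $\epsilon=\epsilon_1\rho^{j\alpha}$. Hence, on the cylinder of
radius $d\leq\ell$ at $(t,b(t))$, $W$ lies between the two functions
$\gamma\,\omega(z-b(t)\pm Cd(d/\ell)^\alpha)$. This gives \eqref{b1}. The interior
Schauder estimate for $W-\gamma\,\omega(z-b(t))$, on a cylinder of radius $cd$ at
$(t,b(t)+d)$, gives \eqref{b2}. Both hold in the stated ranges after dividing $c_0$
by a constant, which preserves \eqref{b3}. When $a$ is Lipschitz, the errors in the
coefficients are bounded by $Cc_0d/\ell$, and we use $\beta=1/2$.
\end{adem}

\begin{adem}[of Proposition \ref{dens}]
We drop the subscript $0$ and put $\varsigma=\sqrt{2a}$. On any region
$|k|\leq C\sqrt T$, the Gaussian bounds show that $F$ is of order $1$ and that $p$
is of order $T^{-1/2}$. So we may assume that $k/\sqrt T$ is very negative when
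proving the first two assertions.

We use the inverse flow, as in \cite{jou}. With $\beta=a_z+a+\delta-r$, one has
$F_T=aF_{kk}+\beta F_k$. Let
$$d\zeta_\theta=\varsigma(T-\theta,\zeta_\theta)dB_\theta+\beta(T-\theta,\zeta_\theta)d\theta,\qquad\zeta_0=k .$$
Then $F(T-\theta,\zeta_\theta)$ is a martingale with terminal value
$1_{\{\zeta_T>0\}}$. By It\^o's formula,
$\log\partial_k\zeta_\theta-\log\varsigma(T-\theta,\zeta_\theta)$ has no martingale
part and a bounded drift. Hence $c\leq\partial_k\zeta_\theta\leq C$.
Differentiating $F(T,k)=\E F(T-\theta,\zeta_\theta)$ in $k$, we see that
$\E\,p(T-\theta,\zeta_\theta)$ is comparable to $p(T,k)$ for $\theta<T$. So, with
$I=\int_0^T\varsigma(T-\theta,\zeta_\theta)dB_\theta$,
$$\E\big(I1_{\{\zeta_T>0\}}\big)=\int_0^T\E\big((\varsigma^2p)(T-\theta,\zeta_\theta)\big)d\theta$$
is comparable to $Tp(T,k)$. In other words, $Tp/F$ is comparable to
$\E(I\,|\,\zeta_T>0)$. On $\{\zeta_T>0\}$ one has $I\geq|k|-CT\geq|k|/2$.
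Conversely, $\E(e^{cI^2/T})\leq C$. Jensen's inequality and the Gaussian lower bound
on $F$ then give
$$\E(I\,|\,\zeta_T>0)\leq C\sqrt{T\log(C/F)}\leq C|k| .$$
This proves the first assertion.

For $y\leq k$, write $v=v(T,k)$. We now have $F(T,y)\leq F(T,k)e^{-cv(k-y)}$, while
$v(T,y)\leq v(1+v(k-y))$. This gives the second assertion.

By the Markov property, $F(t,y)\leq CF(T,y)$ for $t\leq T$. With the first assertion,
it follows that $p\leq CvF(T,k)\leq Cp(T,k)$ on the cylinder of radius $1/v$ below
$(T,k)$. The interior Schauder estimate for the Fokker-Planck equation at this
scale gives the last assertion.
\end{adem}

\begin{thebibliography}{99}
\bibitem{aip} Y. Achdou, G. Indragoby and O. Pironneau, Volatility calibration with American options, \emph{Methods Appl. Anal.} 11 (2004), 533--556.
\bibitem{aj} A. Alfonsi and B. Jourdain, A Call-Put duality for perpetual American options, arXiv:math/0612648.
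\bibitem{bur} O. Burkovska, K. Glau, M. Ga{\ss}, M. Mahlstedt, W. Schoutens and B. Wohlmuth, Calibration to American options: numerical investigation of the de-Americanization method, arXiv:1611.06181.
\bibitem{ch} P. Carr and A. Hirsa, Why be backward? Forward equations for American options, \emph{Risk} 16 (2003).
\bibitem{das} T. De Angelis and G. Stabile, On Lipschitz continuous optimal stopping boundaries, arXiv:1701.07491.
\bibitem{dmhl} S. De Marco and P. Henry-Labord\`ere, Local volatility from American options, \emph{Risk} (2017).
\bibitem{ds} D. De Silva, Free boundary regularity for a problem with right hand side, \emph{Interfaces Free Bound.} 13 (2011), 223--238.
\bibitem{dup} B. Dupire, Pricing with a smile, \emph{Risk} 7 (1994), 18--20.
\bibitem{eh} E. Ekstr\"om and D. Hobson, Recovering a time-homogeneous stock price process from perpetual option prices, \emph{Ann. Appl. Probab.} 21 (2011), 1102--1135.
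\bibitem{ejs} N. El Karoui, M. Jeanblanc-Picqu\'e and S. Shreve, Robustness of the Black and Scholes formula, \emph{Math. Finance} 8 (1998), 93--126.
\bibitem{iko} A. Il'in, A. Kalashnikov and O. Oleinik, Linear equations of the second order of parabolic type, \emph{Russian Math. Surveys} 17 (1962), no.~3, 1--143.
\bibitem{jll} P. Jaillet, D. Lamberton and B. Lapeyre, Variational inequalities and the pricing of American options, \emph{Acta Appl. Math.} 21 (1990), 263--289.
\bibitem{jou} B. Jourdain, Stochastic flows approach to Dupire's formula, arXiv:math/0610809.
\bibitem{lv} D. Lamberton and S. Villeneuve, Critical price near maturity for an American option on a dividend-paying stock, \emph{Ann. Appl. Probab.} 13 (2003), 800--815.
\bibitem{lie} G. Lieberman, \emph{Second Order Parabolic Differential Equations}, World Scientific, 1996.
\bibitem{sch} D. Schaeffer, A new proof of the infinite differentiability of the free boundary in the Stefan problem, \emph{J. Differential Equations} 20 (1976), 266--269.
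\end{thebibliography}
\end{document}
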